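\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ov}{\overline}

\title[Homogenization, attractors and coefficient fields]
{Symplectic homogenization, Birkhoff attractors\\ and coefficient fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In \cite{V2} Viterbo attached to a Hamiltonian on the cotangent bundle
of a torus an effective Hamiltonian, its symplectic homogenization,
without assuming any convexity. Monzner, Vichery and Zapolsky
\cite{MVZ} interpreted its values as partial quasi-morphisms. More
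recently Arnaud, Humili\`ere and Viterbo \cite{AHV} extended Birkhoff's
attractor from dissipative maps of the annulus to conformally
symplectic maps of cotangent bundles. Both constructions go through
spectral invariants, and so both begin with the choice of a field of
coefficients. In the classical cases this choice leaves no trace. For
convex Hamiltonians one recovers Mather's $\alpha$-function, and on the
annulus one recovers Birkhoff's set. As far as we know it has remained
open whether the choice ever matters for either construction.

In neighbouring situations it does matter. An example of Laudenbach,
recorded by Wei \cite{W}, shows that the min-max value of a single
function quadratic at infinity can depend on the field. A bounded
discrepancy of this kind disappears upon homogenization, however.
Kawamoto and Shelukhin \cite{KS} obtained two independent
quasi-morphisms on the Hamiltonian group of $\mathbb{C}P^n$ by changing
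coefficients, and Sun \cite{Su} has obtained a family parameterized by
an interval. These results belong to the Floer theory of a closed
monotone manifold.

We show here that, as soon as the base has dimension at least five,
both the homogenization and the Birkhoff attractor depend on the
field. For homogenization we also determine how much. The
homogenization over $\F_p$ converges to the one over $\Q$ as $p$ tends
to infinity, and up to an arbitrarily small error there is no other
relation between different characteristics.

The mechanism is a Lagrangian plane whose intersection with the zero
section carries the cohomology of a Moore space. Deformations
supported in a tube around this plane have bounded effect on the
spectral invariants when $p$ is invertible, and unbounded effect
modulo $p$. Lagrangian discs of this kind are due to Abouzaid and
Seidel \cite{AS}. Lazarev and Sylvan \cite{LS} proved that removing
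them inverts $p$ in the wrapped Fukaya category. Our Proposition
\ref{prop:tube} is a quantitative counterpart of their theorem, which
we prove directly with generating functions.

Section 2 contains the statements. In section 3 we recall what we need
about spectral invariants and give the proofs. Our construction does
not work in dimensions two, three and four, and we leave these cases
open (see \S\ref{sec:remarks}). Section 4 contains two examples.

\section{Statement of the theorems}

Let $M$ be a closed connected oriented manifold of dimension $n$. We
write $(x,\xi)$ for points of $T^*M$ and $o$ for the zero section. The
flow of a Hamiltonian $H$ is given by
\[
\dot x=-\partial_\xi H,\qquad \dot\xi=\partial_xH,
\]
so that a function $f(x)$ carries $o$ to the graph of $df$. For an open
set $U\subset T^*M$ let $\G(U)$ be the group of time-one maps of
time-dependent Hamiltonians with compact support in $U$. Put
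$\G=\G(T^*M)$ and $\Lag=\{\phi(o)\mid\phi\in\G\}$.

Let $\Pi=\{0,2,3,5,\dots\}$ be the set of characteristics of fields,
and put $\F_0=\Q$. We make $\Pi$ a compact space by declaring that the
primes are isolated and converge to $0$. For $k\in\Pi$ and $\phi\in\G$
one has Viterbo's spectral invariants $c^k_-(\phi)\le c^k_+(\phi)$
with coefficients in $\F_k$, which we recall in \S\ref{sec:def}. Any
other field of characteristic $k$ gives the same numbers. They define
a $\G$-invariant metric on $\Lag$:
\[
\gamma^k(\phi(o),\chi(o))=c^k_+(\chi^{-1}\phi)-c^k_-(\chi^{-1}\phi).
\]
We are concerned with two objects built from these numbers.
\begin{enumerate}
\item[i)] Let $M=\T^n=\R^n/\Z^n$, and let $H$ be a smooth compactly
supported Hamiltonian which is $1$-periodic in time. For $P\in\R^n$
let $\phi_P$ be the time-one map of $H(t,x,\xi+P)$. The
\emph{homogenization} of $H$ is
\[
\ov H_k(P)=\lim_{m\to\infty}\frac{c^k_+(\phi_P^m)}{m}
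=\lim_{m\to\infty}\frac{c^k_-(\phi_P^m)}{m}.
\]
This description of Viterbo's effective Hamiltonian comes from
\cite{MVZ}, and we take it as the definition. The two limits exist and
agree by \S\ref{sec:basic}.

\item[ii)] Let $K$ be a smooth compactly supported function on $T^*M$,
and let $\psi^t$ be the flow of the damped system
\begin{equation}\label{eq:damped}
\dot x=-\partial_\xi K,\qquad \dot\xi=\partial_xK-\xi.
\end{equation}
The map $\psi^t$ multiplies $\gamma^k$ by $e^{-t}$. Hence $\psi^t(o)$
converges, as $t\to\infty$, to an element $L_\infty$ of the completion
of $(\Lag,\gamma^k)$. The \emph{Birkhoff attractor} $B_k(K)$ of
\cite{AHV} is the $\gamma$-support of $L_\infty$ in the sense of
\cite{V3}. That is, $z\in B_k(K)$ if and only if for every open
neighbourhood $U$ of $z$ some element of $\G(U)$ moves $L_\infty$.
\end{enumerate}

In each case the problem is to describe the dependence on $k$. We
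regard $\ov H$ as a function of $(k,P)$, and we write
$C_0(\Pi\times\R^n)$ for the space of continuous real functions
vanishing at infinity, with the uniform norm.

\begin{thm}\label{thm:hom}
Let $M=\T^n$.
\begin{enumerate}
\item[a)] For every $H$ the function $\ov H$ is continuous and has
compact support in $\Pi\times\R^n$. In particular $\ov H_p\to\ov H_0$
uniformly as $p\to\infty$.
\item[b)] Let $n\ge5$, let $p$ be a prime and let $\varepsilon>0$. There
is an autonomous $H$ with $0\le H\le1$ such that
\[
\ov H_p(0)=0\quad\text{and}\quad
\ov H_k(0)\ge1-\varepsilon\ \text{ for all }k\ne p.
\]
\item[c)] If $n\ge5$ then the functions $\ov H$ are dense in
$C_0(\Pi\times\R^n)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:birk}
Let $n\ge5$ and let $\Sigma$ be a finite set of primes. There are a
smooth compactly supported function $K$ on $T^*M$ and open sets
$V_p\subset T^*M$, for $p\in\Sigma$, such that for all $k\in\Pi$
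\[
B_k(K)\cap V_p\ne\emptyset\iff k=p.
\]
In particular the attractors $B_k(K)$ with $k\in\Sigma\cup\{0\}$ are
pairwise distinct.
\end{thm}

Functions given on finitely many of the slices $\{k\}\times\R^n$ extend
continuously to $\Pi\times\R^n$. So Theorem \ref{thm:hom} gives:

\begin{cor}
Let $n\ge5$. Given distinct $k_1,\dots,k_r\in\Pi$, arbitrary functions
$h_1,\dots,h_r\in C_0(\R^n)$ and $\varepsilon>0$, there is an $H$ with
$\|\ov H_{k_i}-h_i\|<\varepsilon$ for all $i$. In particular the
functionals $H\mapsto\ov H_k(P)$, for $(k,P)\in\Pi\times\R^n$, are
linearly independent.
\end{cor}

\section{Spectral invariants and the proofs}

\subsection{Tame functions:} Cohomology means singular cohomology, with
coefficients in a field unless we say otherwise. Call a smooth function
$f$ on a Euclidean space \emph{tame} if $|df|\ge1$ outside a compact
set. Its critical values then form a compact set.

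\begin{lem}\label{lem:tame}
Let $f$ and $f'$ be tame functions on $\R^a$ and $\R^{a'}$.
\begin{enumerate}
\item[i)] If $\lambda$ exceeds every critical value of $f$, then
$H^*(\R^a,\{f<\lambda\})=0$.
\item[ii)] Let $-C$ be smaller than every critical value of $f$ and
$f'$, and suppose that $H^*(\R^a,\{f<-C\})$ is finite dimensional. Then
the cross product gives an isomorphism
\[
H^*(\R^a,\{f<-C\})\otimes H^*(\R^{a'},\{f'<-C\})\to
H^*(\R^{a+a'},\{f+f'<-2C\}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The vector field $-\nabla f/|\nabla f|^2$ is bounded away from the
critical levels, and it lowers $f$ at unit speed. After cutting it off
slightly below the level $\lambda$, we get a flow which preserves
$\{f<\lambda\}$ and carries each compact set into it. This proves i).

For ii), put
\[
X=\{f+f'<-2C\},\quad U=\{f<-C\}\times\R^{a'},\quad
U'=\R^a\times\{f'<-C\}.
\]
Then $U\cap U'\subset X\subset U\cup U'$. Lowering $f$ in the first
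variable preserves $U$ and $X\cap U$, and carries each compact subset
of $U$ into $X$. Hence $X\cap U\to U$ is a weak equivalence, and so is
$X\cap U'\to U'$. By Mayer--Vietoris, $X\to U\cup U'$ induces an
isomorphism in cohomology. Now apply the K\"unneth formula.
\end{proof}

\subsection{The spectral invariants of a Hamiltonian:}\label{sec:def}
Let $H$ be any Hamiltonian whose flow $\phi^t$ is defined on $o$ for
$0\le t\le1$. The Lagrangian $L=\phi^1(o)$ carries the action function,
whose value at $\phi^1(z)$ is $\int_0^1(\xi\cdot\dot x+H)\,dt$ taken
along the orbit of $z$. Neither $L$ nor the action changes if we
multiply $H$ by a cutoff function which equals $1$ near
$\bigcup_{0\le t\le 1}\phi^t(o)$.

Let $E=M\times\R^N$. A smooth function $S$ on $E$ is \emph{quadratic at
infinity} if, outside a compact set, it is the sum of a constant and a
non-degenerate quadratic form $Q$ on $\R^N$. We say that $S$ is a
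\emph{generating function} for $H$ if in addition:
\begin{enumerate}
\item[i)] its derivative along $\R^N$ vanishes transversally;
\item[ii)] the map $(x,e)\mapsto(x,\partial_xS)$ is a diffeomorphism
from the set of these fibrewise critical points onto $L$, under which
$S$ corresponds to the action.
\end{enumerate}
Generating functions exist by a theorem of Sikorav \cite{Si}.

Let $\theta$ be the Thom class in $H^*(E,\{Q<\lambda\})$. This group
does not depend on $\lambda<0$. Given $0\ne\alpha\in H^*(M;\F_k)$, set
\[
c^k(\alpha,S)=\sup\{\lambda\mid \alpha\cup\theta
\text{ lifts to }H^*(E,\{S<\lambda\};\F_k)\}.
\]
Here a lift is a class which restricts to $\alpha\cup\theta$ on
$(E,\{Q<-C\})$ for large $C$. We define $c^k_-(H)$ by taking $\alpha=1$,
and $c^k_+(H)$ by taking the orientation class. By the uniqueness
theorem of Viterbo and Th\'eret \cite{V1,T} these numbers do not depend
on the choice of $S$.

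If $H$ has compact support then the action is the restriction of the
compactly supported primitive of $(\phi^1)^*(\xi\,dx)-\xi\,dx$. It is
therefore determined by $\phi=\phi^1$, and we also write
$c^k_\pm(\phi)$.

\subsection{Properties of the spectral invariants:}\label{sec:basic}
The first two properties below go back to \cite{V1}; see also
\cite{MVZ}.
\begin{enumerate}
\item[i)] We have $c^k_-\le c^k_+$ and $c^k_\pm(0)=0$. For a constant
$a$ we have $c^k_\pm(H+a)=c^k_\pm(H)+a$. If $H\le H'$ then
$c^k_\pm(H)\le c^k_\pm(H')$. In particular $c^k_\pm$ is $1$-Lipschitz
for the uniform norm.

\item[ii)] For $\phi,\chi\in\G$ we have
$c^k_+(\phi)=-c^k_-(\phi^{-1})$ and
\[
c^k_-(\phi)+c^k_-(\chi)\le c^k_-(\phi\chi),\qquad
c^k_+(\phi\chi)\le c^k_+(\phi)+c^k_+(\chi).
\]

\item[iii)] Let $M=\T^n$. For each $k$ and $R$ the number
$c^k_+(\phi)-c^k_-(\phi)$ is bounded on the set of $\phi\in\G$ with
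$\phi(o)\subset\{|\xi|\le R\}$. This is Viterbo's spectral bound. It
was proved for tori by Shelukhin \cite{Sh}. We use the version of
Guillermou and Vichery \cite{GV}, which holds for compact Lie groups
over any field.

By ii) and Fekete's lemma the two limits defining $\ov H_k(P)$ exist,
and the spectral bound shows that they agree. Moreover, for all
$m\ge1$,
\begin{equation}\label{eq:fekete}
\tfrac1m\,c^k_-(\phi_P^m)\le\ov H_k(P)\le\tfrac1m\,c^k_+(\phi_P^m).
\end{equation}

\item[iv)] For fixed $H$, the functions $k\mapsto c^k_\pm(H)$ are
continuous on $\Pi$.

Indeed, $c^k(\alpha,S)$ makes sense for any $S$ quadratic at infinity.
It is $1$-Lipschitz under compactly supported perturbations of $S$, so
we may assume that $S$ is a Morse function. A class lifts at level
$\lambda$ exactly when it vanishes on the pair
$(\{S<\lambda\},\{Q<-C\})$. The integral homology of this pair is
finitely generated, and it changes at only finitely many $\lambda$.
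Let $G$ be its integral cohomology and let $y\in G$ be the restriction
of the integral class $\alpha\cup\theta$. The group $G\otimes\F_k$
injects into the cohomology over $\F_k$. For all large $p$ we have
$y\in pG$ if and only if $y$ is torsion. Hence
$c^p(\alpha,S)=c^0(\alpha,S)$ for all large $p$.

\item[v)] Let $s>0$. If $S$ is a generating function for $H$, then $sS$
is one for $sH(t,x,\xi/s)$. So fibrewise multiplication by $s$
multiplies $\gamma^k$ by $s$. On the torus, the homogenization of
$sH(t,x,\xi/s)$ is $s\ov H_k(P/s)$.

\item[vi)] Let $M=\T^n$, let $A$ be an integer matrix with
$\det A\ne0$, and write $A'$ for its inverse transpose. The
homogenization of $H_A=H(t,Ax,A'\xi)$ is $\ov H_k(A'P)$.

To see this, note that $(x,\xi)\mapsto(Ax,A'\xi)$ is a finite covering
which preserves $\xi\,dx$. So $S(Ax,e)$ is a generating function for
$H_A$. Pulling back lifts of $\theta$ gives $c^k_-(H_A)\ge c^k_-(H)$.
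The same inequality for the inverse flow, together with ii), gives
$c^k_+(H_A)\le c^k_+(H)$. Now apply both inequalities to all iterates
of all translates of $H$ and pass to the limit.
\end{enumerate}

\subsection{The tube attached to a prime:}\label{sec:tube}
From now until the end of \S\ref{sec:tube} we fix a prime $p$ and
assume $n\ge5$.

The Moore space $X=S^1\cup_pD^2$ is a subpolyhedron of $\R^4$. To embed
it, take a curve on the boundary of a solid torus in $\R^3$ which winds
$p$ times along the core and once around it. Join the curve to the core
by radii, and cone it off from a point outside $\R^3$. All of this can
be done piecewise linearly. Choose a smooth regular neighbourhood of
$X$ in $S^{n-1}$, and write it as $\{u\le0\}$, where $u$ is a smooth
function with regular value $0$.

Let $g$ be a smooth function on $\R^n$ with
\[
g(x)=|x|^2u(x/|x|)\qquad\text{for }|x|\ge1.
\]
In the region $|x|\ge 1$ the differential $dg$ is homogeneous of degree
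one and nowhere zero. Hence $|dg(x)|\ge\delta|x|$ there for some
$\delta>0$, and $g$ is tame. Fix $C_0>\max_{|x|\le1}|g|$. All critical
values of $g$ lie in $(-C_0,C_0)$. For $C\ge C_0$, radial projection is
a homotopy equivalence from $\{g<-C\}$ to $\{u<0\}\simeq X$. Therefore
\begin{equation}\label{eq:moore}
H^*(\R^n,\{g<-C\};\F_k)\cong\widetilde H^{*-1}(X;\F_k),
\end{equation}
compatibly with change of $C$. This group is non-zero exactly when
$k=p$.

We identify $\R^n$ with an open ball in $M$ as follows. Work in a chart
containing the closed unit ball, and use the map
$x\mapsto r(|x|)\,x/|x|$. Here $r:[0,\infty)\to[0,1)$ is a
diffeomorphism which is linear near $0$ and equals $1-1/\log\log s$ for
large $s$. This embedding has bounded differential. Near the boundary
of the ball it takes the Euler vector field to
$(1-r)^2e^{-1/(1-r)}\partial_r$, so that field extends smoothly by zero
to $M$. Norms of vectors and covectors on $\R^n$ will always be
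Euclidean.

On $T^*\R^n\subset T^*M$ we use the symplectic coordinates $(x,\eta)$,
where
\[
\eta=\xi+dg(x).
\]
Define the plane and the tube
\[
D=\{\eta=0\},\qquad V=\{|\eta|<1\}.
\]
Each set $\{|\eta|\le\rho\}$ is closed in $T^*M$. Indeed, on such a set
$|\xi|\to\infty$ as $|x|\to\infty$, and the embedding has bounded
differential. So any compactly supported function $h(\eta)$ extends by
zero to a smooth Hamiltonian on $T^*M$. Its flow is complete, and on
$T^*\R^n$ it is
\begin{equation}\label{eq:shear}
(x,\eta)\mapsto(x-t\,dh(\eta),\eta).
\end{equation}

\begin{prop}\label{prop:tube}
There is a constant $b$ with the following properties.
\begin{enumerate}
\item[i)] If $k\ne p$, then $c^k_-(h(\eta))\ge-b$ for every smooth $h$
with compact support in the open unit ball.
\item[ii)] If $H$ vanishes on a neighbourhood of $D$, then
$c^p_-(H)\le2C_0$.
\item[iii)] The function $\phi\mapsto\gamma^k(\phi(o),o)$ on $\G(V)$ is
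bounded by $2b$ if $k\ne p$, and is unbounded if $k=p$.
\end{enumerate}
\end{prop}

\begin{proof}
i) We first write down a generating function. For $x,y,\eta\in\R^n$ put
\[
F_\eta(x,y)=g(y)-g(x)+\eta\cdot(x-y).
\]
Consider $S'=F_\eta(x,y)+h(\eta)$, with fibre variables $(y,\eta)$. Its
fibrewise critical points are given by
\[
\eta=dg(y),\qquad x=y-dh(\eta).
\]
These equations are transverse, as one sees by differentiating in $\eta$
and $x$. Also $\partial_xS'=\eta-dg(x)$. By \eqref{eq:shear}, $S'$
generates the image of the zero section of $T^*\R^n$.

To extend this function over $M$, use the fibre coordinates
\[
v=x-y,\qquad w=\eta-\int_0^1dg(x-sv)\,ds.
\]
In these coordinates $F_\eta(x,y)$ is the non-degenerate quadratic form
$Q=v\cdot w$. Choose a compactly supported function $\beta(x,y)$ with
$0\le\beta\le1$ and $\|h\|\,|d\beta|\le1$, which equals $1$ near the
compact set
\[
Z=\{(x,y)\mid |dg(y)|\le2,\ |x-y|\le\|dh\|\}.
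\]
Put $S=Q+\beta(x,y)h(\eta)$. Then $S-Q$ has compact support in
$\R^n\times\R^{2n}$, so $S$ extends by $Q$ to $E=M\times\R^{2n}$. Over
$\R^n$ its fibrewise critical points satisfy
\[
x-y+\beta\,dh(\eta)=0,\qquad dg(y)-\eta+h(\eta)\,\partial_y\beta=0.
\]
If $|\eta|<1$ these equations force $(x,y)\in Z$. If $|\eta|\ge1$ then
$h$ vanishes near $\eta$. In both cases $S=S'$ near the point. The same
argument with $\beta=1$ shows that $S=S'$ near every fibrewise critical
point of $S'$. Thus $S$ generates the image of $o$. On this connected
Lagrangian $S$ and the action differ by a constant, and both vanish
over $M\setminus\R^n$. So $S$ is a generating function for $h(\eta)$.

Next we choose $b$, independently of $h$ and $k$. Write $z=(x,y)$. For
$|\eta|\le1$ and large $|z|$ we have
\begin{equation}\label{eq:grad}
|\nabla F_\eta(z)|\ge\delta'(1+|z|)
\end{equation}
with a fixed $\delta'>0$. Choose $b\ge2C_0$ so large that
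\eqref{eq:grad} holds whenever $|\eta|\le 1$ and $F_\eta(z)\le1-b$. Let
$W\subset E$ be the open set where $x\in\R^n$ and $|\eta|<1$. We claim
that
\begin{equation}\label{eq:acyclic}
H^*(W,W\cap\{Q<-b\};\F_k)=0\qquad\text{for }k\ne p.
\end{equation}
Let $\sigma:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-b]$ and to
$0$ on $[1-b,\infty)$. Starting from $(z,\eta)\in W$, put
$\eta_s=(1-s)\eta$ and let $z$ move according to
\[
\frac{dz}{ds}=\sigma(F_{\eta_s}(z))\,\bigl(\eta\cdot(x-y)\bigr)\,
\frac{\nabla F_{\eta_s}(z)}{|\nabla F_{\eta_s}(z)|^2},\qquad 0\le s\le1.
\]
The right hand side is bounded by \eqref{eq:grad}, so the solution
exists on $[0,1]$. Along it $F_{\eta_s}(z)$ is constant if its initial
value is less than $-b$. This deformation retracts the pair in
\eqref{eq:acyclic} onto its fibre over $\eta=0$, which is
\[
\bigl(\R^{2n},\{g(y)-g(x)<-b\}\bigr).
\]
The cohomology of this fibre vanishes for $k\ne p$, by Lemma
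\ref{lem:tame} ii) and \eqref{eq:moore}. This proves
\eqref{eq:acyclic}.

By excision, $H^*(\{Q<-b\}\cup W,\{Q<-b\})=0$. Hence the Thom class
lifts to $H^*(E,\{Q<-b\}\cup W)$. Since $S=Q$ outside $W$, we have
$\{S<-b\}\subset\{Q<-b\}\cup W$. So $\theta$ lifts to
$H^*(E,\{S<-b\})$, which proves i).

\smallskip
ii) We work over $\F_p$. Let $S$ be a generating function for $H$ on
$E=M\times\R^N$, with quadratic form $Q$. Consider $F=S+g$ on
$E'=\R^n\times\R^N$. The difference $F-(g+Q)$ is bounded and has
bounded differential, so $F$ is tame. Its critical points correspond to
the points of $\phi^1(o)\cap D$. The flow fixes $D$ pointwise, so each
such point lies in $o\cap D$ and has action zero. Every critical value
of $F$ is therefore a critical value of $g$. By Lemma
\ref{lem:tame} i),
\begin{equation}\label{eq:zero}
H^*(E',\{F<C_0\})=0.
\end{equation}

Suppose that $c^p_-(H)>2C_0$. Then $\theta$ has a lift
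$\tilde\theta\in H^*(E,\{S<2C_0\})$. By \eqref{eq:moore} there is a
non-zero class $\alpha\in H^*(\R^n,\{g<-C_0\})$. Their product is a
class
\[
\alpha\cup\tilde\theta\in H^*(E',Y),\qquad
Y=\{g<-C_0\}\cup\{S<2C_0\}\subset E'.
\]
For large $C$ we have two chains of inclusions:
\begin{gather*}
\{g+Q<-2C\}\subset\{F<C_0\}\subset Y,\\
\{g+Q<-2C\}\subset\{g<-C\}\cup\{Q<-C\}\subset Y.
\end{gather*}
Restrict $\alpha\cup\tilde\theta$ to $(E',\{g+Q<-2C\})$. By the first
chain and \eqref{eq:zero} the result is zero. By the second chain it is
the cross product of $\alpha$ with the Thom class of $Q$, which is
non-zero by Lemma \ref{lem:tame} ii). This contradiction proves ii).

\smallskip
iii) Let $\phi$ be generated by $H$ with compact support in $V$. There
is a function $h\le0$ as in i) with $h(\eta)\le H$. For $k\ne p$ we get
$c^k_-(\phi)\ge-b$. Applying this to $\phi^{-1}$ gives
$c^k_+(\phi)\le b$, and the first assertion follows.

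Now let $k=p$. Take $x_0\in M\setminus\R^n$ and a generating function
$S$ for $H$. The only point of $\phi(o)$ above $x_0$ is $(x_0,0)$, and
its action is zero. So $0$ is the only critical value of $S(x_0,\cdot)$.
The Thom class is non-zero on the fibre over $x_0$, so by Lemma
\ref{lem:tame} i) it has no lift at a positive level. Thus
$c^p_-\le0$ on $\G(V)$, and by duality $c^p_+\ge0$ on $\G(V)$.

Finally, given $a>0$, take $h$ as in i) with $h=-a$ near $0$. Applying
ii) to $h(\eta)+a$ gives $c^p_-(h(\eta))\le2C_0-a$. Cutting off
$h(\eta)$ as in \S\ref{sec:def} produces $\phi\in\G(V)$ with the same
spectral invariants. For this $\phi$ we have
$\gamma^p(\phi(o),o)\ge a-2C_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}:}\label{sec:proofhom}
a) Suppose that $H$ is supported in $\{|\xi|<R\}$. The functions
\[
u^\pm_m(k,P)=\tfrac1m\,c^k_\pm(\phi_P^m)
\]
vanish for $|P|\ge R$. They are continuous on $\Pi\times\R^n$ by i) and
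iv) of \S\ref{sec:basic}. Let $m$ run through the powers of $2$. Then
$u_m^+-u_m^-$ is non-increasing by ii), and tends to zero pointwise by
iii). Dini's theorem shows that it tends to zero uniformly. By
\eqref{eq:fekete},
\begin{equation}\label{eq:unif}
u^\pm_m\to\ov H\quad\text{uniformly on }\Pi\times\R^n
\quad\text{as }m=2^j\to\infty.
\end{equation}
This proves a).

\smallskip
b) Let $a$ be a positive integer. Choose $h$ with compact support in
the open unit ball, with $-a\le h\le0$ and with $h=-a$ near $0$. Let
$\kappa$ be a compactly supported cutoff for $h(\eta)$ as in
\S\ref{sec:def}, with $0\le\kappa\le1$. Put
\begin{equation}\label{eq:example}
H=\kappa\cdot\bigl(1+h(\eta)/a\bigr).
\end{equation}
Then $0\le H\le1$, and $H$ vanishes near $D$. Proposition
\ref{prop:tube} ii) gives $0\le c^p_-(mH)\le2C_0$ for all $m$. Hence
$\ov H_p(0)=0$. For $k\ne p$, \eqref{eq:fekete} and Proposition
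\ref{prop:tube} i) give
\[
1\ge\ov H_k(0)\ge\tfrac1a\,c^k_-(aH)
=\tfrac1a\bigl(a+c^k_-(h(\eta))\bigr)\ge1-\tfrac ba.
\]
It remains to take $a\ge b/\varepsilon$.

\smallskip
c) Let $\cS\subset C_0(\Pi\times\R^n)$ be the closure of the set of
functions $\ov H$. Every element of $\G$ is generated by a time-periodic
Hamiltonian, and $\ov H$ depends only on the time-one map $\phi$. So we
also write $\ov\phi$ for it.

We first check that $\cS$ is a linear subspace. It is stable under
$u\mapsto-u$, because $\ov{\phi^{-1}}=-\ov\phi$. It is stable under
$u\mapsto u/m$ for each positive integer $m$: apply vi) of
\S\ref{sec:basic} with $A=m\cdot\mathrm{id}$, and then v) with $s=1/m$.
For $\phi,\chi\in\G$, property ii) and \eqref{eq:fekete} give
\[
c^k_-(\phi_P^m)+c^k_-(\chi_P^m)\le\ov{\phi^m\chi^m}_{\,k}(P)\le
c^k_+(\phi_P^m)+c^k_+(\chi_P^m).
\]
By \eqref{eq:unif}, $\frac1m\ov{\phi^m\chi^m}$ converges uniformly to
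$\ov\phi+\ov\chi$ as $m=2^j\to\infty$. So $\cS$ is stable under sums
and under rational multiples. Being closed, it is a real vector space.

Next, $\cS$ is clearly stable under translations of $P$. By v) and vi)
it is stable under the action of $GL_n(\Q)$ on $P$, and hence under
that of $GL_n(\R)$.

By the Hahn--Banach theorem it is now enough to show that a finite
signed measure $\nu$ on $\Pi\times\R^n$ which annihilates $\cS$ is
zero. Write $\nu_k$ for its restriction to $\{k\}\times\R^n$, so that
$\sum_k\|\nu_k\|<\infty$. Let $u=\ov H$. For all $A\in GL_n(\R)$ and
$P'\in\R^n$ we have
\[
\sum_k\int u_k\bigl(A(P'-P)\bigr)\,d\nu_k(P)=0.
\]
Take the Fourier transform in $P'$. This is allowed because $u$ is
bounded with compact support. Since $GL_n(\R)$ is transitive on
non-zero vectors, we obtain
\[
\sum_k\widehat{u_k}(\tau')\,\widehat{\nu_k}(\tau)=0
\]
for all non-zero $\tau$ and $\tau'$. By continuity the same holds for
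all $\tau$ and $\tau'$. For fixed $\tau$, the continuous compactly
supported function $\sum_k\widehat{\nu_k}(\tau)u_k$ therefore has zero
Fourier transform, and so it vanishes. Evaluating it at the origin
gives
\begin{equation}\label{eq:relation}
\sum_k\widehat{\nu_k}(\tau)\,\ov H_k(0)=0
\qquad\text{for all $H$ and $\tau$}.
\end{equation}

Taking $H=1$ near $o$ in \eqref{eq:relation} gives
$\sum_k\widehat{\nu_k}(\tau)=0$. Taking the Hamiltonians of b) and
letting $\varepsilon\to0$ gives
$\sum_{k\ne p}\widehat{\nu_k}(\tau)=0$. Hence $\nu_p=0$ for every prime
$p$, and then also $\nu_0=0$. \qed

\subsection{Proof of Theorem \ref{thm:birk}:}
We use Banyaga's fragmentation lemma \cite{B}: if an open set $U$ is the
union of open sets $U_i$, then $\G(U)$ is generated by the subgroups
$\G(U_i)$. Together with the definition of the attractor, it gives
\begin{equation}\label{eq:frag}
B_k(K)\cap U=\emptyset\iff\G(U)\text{ fixes }L_\infty.
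\end{equation}

Choose balls in $M$ with disjoint closures, one for each $p\in\Sigma$,
and carry out the construction of \S\ref{sec:tube} in each of them. Let
$V_p$ be the tube belonging to $p$.

Choose a smooth function $f:[0,\infty)\to[0,2]$ such that $f=2$ on
$[0,1]$, $f=0$ on $[\rho,\infty)$ and $sf'(s)\ge-1$ for all $s$. This is
possible if $\rho$ is large. Put $Y(\eta)=f(|\eta|)\,\eta$. The matrix
$dY$ is symmetric, and its eigenvalues $f$ and $f+|\eta|f'$ are at least
$-1$.

Over each ball define
\begin{align*}
K'&=\tfrac12\,x\cdot\bigl(\eta+Y(\eta)\bigr)-g(x)\\
&=\tfrac12\,x\cdot\xi+\bigl(\tfrac12\,x\cdot dg(x)-g(x)\bigr)
+\tfrac12\,x\cdot Y(\eta),
\end{align*}
and put $K'=0$ elsewhere. Each of the last three terms extends smoothly
by zero to $T^*M$. The first does so because the Euler field does. The
second vanishes for $|x|\ge1$ by homogeneity. The third is supported in
the closed set $\{|\eta|\le\rho\}$. So $K'$ is smooth.

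Let $\psi^t$ be the flow of the damped system \eqref{eq:damped} for
$K'$. Over each ball it reads
\begin{equation}\label{eq:flow}
\dot x=-\tfrac12\bigl(1+dY(\eta)\bigr)x,\qquad
\dot\eta=\tfrac12\bigl(Y(\eta)-\eta\bigr).
\end{equation}
Over the complement of the balls it is $\dot x=0$, $\dot\xi=-\xi$. The
flow is complete, and it has two further properties.
\begin{enumerate}
\item[i)] We have $\psi^{-t}(V_p)\subset V_p$ for $t\ge0$. This is
because $\dot\eta=\eta/2$ on $V_p$.

\item[ii)] The set $\bigcup_{t\ge0}\psi^t(o)$ has compact closure.
To see this, take $R\ge1$ with $|dg(x)|>\rho$ for $|x|\ge R$. A point of
$o$ with $|x|\ge R$ moves inside $o$, by $\dot x=-x/2$, until $|x|=R$.
Put $\rho'=\max_{|x|\le R}|dg(x)|$, so that $\rho'>\rho$. The compact
set $\{|x|\le R,\ |\eta|\le\rho'\}$ contains all points of $o$ with
$|x|\le R$. It is forward invariant, since in \eqref{eq:flow} the norm
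$|x|$ never increases and $|\eta|$ decreases when $|\eta|\ge\rho$.
\end{enumerate}

Let $K$ be the product of $K'$ with a compactly supported function which
equals $1$ near the closure of the set in ii). The damped flows of $K$
and $K'$ give the same Lagrangians $L_t=\psi^t(o)$ for $t\ge0$. So the
element $L_\infty$ attached to $K$ is the limit of the $L_t$.

The map $\psi^t$ multiplies $\gamma^k$ by $e^{-t}$, although $K'$ does
not have compact support. Indeed, $\psi^t$ is fibrewise multiplication
by $e^{-t}$ followed by a Hamiltonian isotopy, and this isotopy can be
cut off without changing its effect on two given compact Lagrangians.

Let $p\in\Sigma$ and suppose first that $k\ne p$. If $\phi\in\G(V_p)$,
then $\psi^{-t}\phi\psi^t\in\G(V_p)$ for $t\ge0$, by i). Proposition
\ref{prop:tube} iii) gives
\[
\gamma^k(\phi(L_t),L_t)
=e^{-t}\,\gamma^k\bigl(\psi^{-t}\phi\psi^t(o),o\bigr)\le2b\,e^{-t}.
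\]
Letting $t\to\infty$ we find that $\phi$ fixes $L_\infty$. Hence
$B_k(K)\cap V_p=\emptyset$.

Now let $k=p$. If $B_p(K)$ did not meet $V_p$, then by \eqref{eq:frag}
every $\phi\in\G(V_p)$ would fix $L_\infty$. This would give
\[
\gamma^p(\phi(o),o)\le\gamma^p(\phi(o),\phi(L_\infty))
+\gamma^p(L_\infty,o)=2\gamma^p(L_\infty,o)
\]
for all such $\phi$, which contradicts Proposition
\ref{prop:tube} iii). \qed

\subsection{Remarks on large primes and small dimensions}
\label{sec:remarks}
Theorem \ref{thm:hom} a) has an analogue for attractors, valid in every
dimension.

\begin{lem}
An open set which meets $B_0(K)$ meets $B_p(K)$ for all but finitely
many primes $p$.
\end{lem}

\begin{proof}
Let $L_j=\psi^j(o)$ and fix $\phi\in\G$. The functions
$k\mapsto\gamma^k(\phi(L_j),L_j)$ are continuous on $\Pi$ by iv) of
\S\ref{sec:basic}. They converge uniformly in $k$, because
$\gamma^k(L_j,L_{j+1})=e^{-j}\gamma^k(L_0,L_1)$ and the last factor is
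bounded on $\Pi$. So $k\mapsto\gamma^k(\phi(L_\infty),L_\infty)$ is
continuous. If it is positive at $0$, it is positive at almost all
primes. Now use \eqref{eq:frag}.
\end{proof}

The hypothesis $n\ge5$ was used only to embed a Moore space in
$S^{n-1}$. By Alexander duality, a compact subpolyhedron of $S^3$ has
torsion-free homology. So no function $g$ of the kind used in
\S\ref{sec:tube} exists for $n\le4$, and our arguments do not decide
whether the field matters when $n=2,3,4$. Note also that the
Hamiltonians produced in Theorem \ref{thm:hom} c), unlike those in b),
depend on time.

\section{Examples}

\subsection{The prime $2$ in dimension five:} Identify $\R^5$ with the
space of real symmetric $3\times3$ matrices of trace zero. On the unit
sphere the determinant has only two critical values, its maximum and its
minimum. Each is attained along the orbit of a matrix with a repeated
eigenvalue, and this orbit is a real projective plane. So
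$\{\det\le0\}$ is a tubular neighbourhood of
$\R P^2=S^1\cup_2D^2$ in $S^4$. For $p=2$ we may therefore take
\[
g(x)=\frac{\det x}{|x|}\qquad\text{for }|x|\ge1.
\]
With this $g$ and $a>b$, formula \eqref{eq:example} gives a Hamiltonian
on $T^*\T^5$ whose homogenization over $\F_2$ differs from its
homogenization in every other characteristic. The system
\eqref{eq:flow} gives a Birkhoff attractor with the same property, over
any closed connected oriented five-manifold.

\subsection{Variational solutions of a Hamilton--Jacobi equation:} Let
$H$ be the autonomous Hamiltonian \eqref{eq:example} on $T^*\T^n$, with
$a\ge b/\varepsilon$. Consider the Cauchy problem
\[
\partial_tu=H(x,\partial_xu),\qquad u(0,x)=0.
\]
Its variational solution $u_k(t,x)$ over $\F_k$ is the min-max value of
$S_t(x,\cdot)$, where $S_t$ is a generating function for $tH$. The
standard inequalities
\[
c^k_-(tH)\le u_k(t,x)\le c^k_+(tH)
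\]
show that $u_k(t,x)/t\to\ov H_k(0)$, uniformly in $x$. For every
$k\ne p$ this limit is at least $1-\varepsilon$. On the other hand
$0\le c^p_-(tH)\le2C_0$ for all $t\ge0$, so the spectral bound iii) of
\S\ref{sec:basic} shows that $u_p$ is bounded. The same smooth equation
thus has a variational solution over $\F_p$ which stays bounded for all
time, and a variational solution over $\Q$ which grows linearly.

\end{document}
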